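\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\bV}{\bar V}
\begin{document}

\begin{center}
{\Large\bf A Second Wilson Line Phase and the Electroweak\\[2mm]
Phase Transition in Gauge-Higgs Unification}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the electroweak phase transition in five dimensional $SU(3)$ gauge-Higgs unification when the $U(1)$ symmetry of the massive bulk fermion pairs is gauged. The Wilson line phase of this $U(1)$ is a gauge singlet, and periodic bulk fermions generate a barrier between it and the Higgs phase. We construct a model without elementary scalars which has the observed $W$, $Z$, top and Higgs masses and a compactification scale of 7 TeV, and we locate the global minimum of its one-loop potential analytically. The transition is of first order, and $v(T_c)/T_c$ takes every value above 1.5 at fixed Higgs mass. For $1.5\le v(T_c)/T_c\le 2$ the critical temperature is 107--126 GeV, and the false vacuum becomes unstable on cooling, so that the transition is completed.
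\end{abstract}

\section{Introduction}

Gauge-Higgs unification addresses the gauge hierarchy problem by identifying the Higgs field with an extra component of a higher dimensional gauge field \cite{GH,HIL}. The electroweak symmetry is broken by a Wilson line phase \cite{Hos}, whose one-loop potential is finite. The same potential determines the electroweak phase transition. One can therefore ask whether the scenario meets the condition $v(T_c)/T_c>1$ for electroweak baryogenesis \cite{CKN}.

Panico and Serone \cite{PS} found a first order transition, but with $v(T_c)/T_c$ at most about $0.7$ for realistic Higgs masses. Maru and Takenaga obtained stronger transitions in $SU(3)$ models with massless \cite{MT1} and massive \cite{MT} bulk matter. The favored models of \cite{MT} have $m_H=(115\mbox{--}120)\,g_4^2$ GeV and $v(T_c)/T_c=(1.1\mbox{--}1.2)/g_4$, where the four dimensional gauge coupling $g_4$ was taken to be of order one. The observed $W$ mass requires $g_4\simeq0.65$, which gives $m_H\simeq 50$ GeV. These models also contain light bulk scalars, whose masses are unprotected, and the top mass was left as an open problem.

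The question has been reconsidered since the discovery of the Higgs boson. In warped $SO(5)\times U(1)$ models the transition is weak \cite{Hat,FHHOY}, with $v(T_c)/T_c\simeq0.16$ in \cite{FHHOY}. Adachi and Maru \cite{AM} reported $v(T_c)/T_c=47.5/g_4$ in a flat model with the observed top and Higgs masses and $1/R=1.43$ TeV. Their critical temperature, however, is about $0.6$ GeV, which has been criticized as too small \cite{FHHOY}, and the completion of the transition was not examined. All these analyses involve one Wilson line phase and attribute the barrier to the thermal cubic term of bosons.

In four dimensions another source of the barrier is well known. A singlet scalar may condense first and lose its vacuum expectation value (VEV) when the Higgs field acquires one \cite{PRS,EKR}. The singlet can be a pseudo Nambu-Goldstone boson of a composite Higgs model \cite{EGKR,BWX,DDP}, where the potential is parametrized or modelled by resonances. We borrow this two-step pattern. We also use the known fact that a $U(1)$ gauge field which is odd under the orbifolding has a Wilson line phase \cite{Choi,GW,FHM}.

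In this paper, we point out that the fermion pair which carries the bulk mass in \cite{MT} admits just such a $U(1)$. Once it is gauged, the singlet and its coupling to the Higgs field follow from the gauge principle. We show that a periodic pair produces a barrier in every nontrivial irreducible representation of $SU(3)$. We then give a model with only gauge fields and fermions, in the singlet, fundamental and adjoint representations, which has $m_H=125$ GeV, $m_{top}=173$ GeV and the physical gauge couplings. In the one-loop approximation, which is also that of the works above, its critical temperature can be placed anywhere below about 126 GeV, and $v(T_c)/T_c$ has no upper bound. We show that the transition is completed at least up to $v(T_c)/T_c=2$. To our knowledge, this is the first five dimensional gauge-Higgs unification model with these masses and a strong first order transition at a temperature of the weak scale.

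The paper is organized as follows. In section 2 we derive the effective potential for the two phases and fix the parameters by the Higgs mass. In section 3 we determine the phase transition. Section 4 contains our conclusions.

\section{Effective potential of the model}

We consider the $SU(3)$ gauge theory on $M^4\times S^1/Z_2$ with the parity matrices $P_0=P_1={\rm diag}(-1,-1,1)$ at $y_0=0$ and $y_1=\pi R$, and we put $L=2\pi R$. The VEV of $A_y$ is taken along the Gell-Mann matrix $\lambda^6$. The Wilson line is then $\exp(i\theta\lambda^6)$, with
\begin{equation}
\theta=\tfrac12 g_4L\phi ,\qquad m_W(\phi)=\theta/L ,
\end{equation}
where $\phi$ is the canonically normalized Higgs field. In the notation of \cite{MT}, $\theta=\pi a$.

A parity even bulk mass $M(\bar\psi^{(+)}\psi^{(-)}+{\rm h.c.})$ joins two fermions which satisfy
\begin{equation}
\psi^{(\pm)}(y_i-y)=\pm\eta_iP_i\,i\Gamma^y\psi^{(\pm)}(y_i+y).
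\end{equation}
Here $\eta_0=1$, and $\eta_1=1$ $(-1)$ for a periodic (antiperiodic) pair. In terms of $\Psi_{1,2}=(\psi^{(+)}\pm\psi^{(-)})/\sqrt2$, the mass term is $M(\bar\Psi_1\Psi_1-\bar\Psi_2\Psi_2)$ and the reflections exchange $\Psi_1$ and $\Psi_2$. The mass term and the boundary conditions are thus invariant under
\begin{equation}
\Psi_1\to e^{i\epsilon}\Psi_1,\qquad \Psi_2\to e^{-i\epsilon}\Psi_2,\qquad
\epsilon(x,y_i-y)=-\epsilon(x,y_i+y).
\end{equation}
We gauge this symmetry and call it $U(1)_S$. Its gauge field $B_\mu$ is odd, so that no massless vector appears. The component $B_y$ is even, and its zero mode $S$ defines the second phase
\begin{equation}
\sigma=g_SLS ,
\end{equation}
where $g_S$ is the four dimensional coupling. Since $B_y$ is shifted by $\partial_y\epsilon$ even at the fixed points, $S$ has no local potential. As in \cite{MT}, we include no localized mass terms for the pairs.

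The field $\Psi_2$ is the mirror image of $\Psi_1$, so that a pair is equivalent to one Dirac fermion on the circle. Its spectrum is
\begin{equation}
m^2=M^2+(2\pi n+k\theta+\sigma+\pi\delta)^2/L^2,\qquad n\in{\bf Z},
\label{spec}
\end{equation}
where $k$ runs over the eigenvalues of $\lambda^6$ in the representation, and $\delta=0$ $(1)$ in the periodic (antiperiodic) case.

Let us calculate the potential of one periodic tower with phase $\alpha$. The sum over $n$ gives
\begin{equation}
V=-2T\sum_{l=-\infty}^{\infty}\int\frac{d^3p}{(2\pi)^3}
\ln\left[1+\frac{\sin^2(\alpha/2)}{\sinh^2(w/2)}\right],
\label{log}
\end{equation}
with $w=L\sqrt{p^2+(2l+1)^2\pi^2T^2+M^2}$. We use the normalization $\bV=\pi^2L^4V$ and denote this contribution by $F_z(\sin^2\frac\alpha2)$, where $z=ML$. The logarithm equals $2\sum_{n\ge1}e^{-nw}(1-\cos n\alpha)/n$, and hence
\begin{equation}
F_z=-\sum_{n=1}^\infty c_n(1-\cos n\alpha),\qquad
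c_n\big|_{T=0}=\frac{3+3nz+n^2z^2}{n^5}\,e^{-nz}.
\label{fourier}
\end{equation}
The coefficients $c_n$ are positive at every temperature. For an antiperiodic tower, $\sinh^2(w/2)$ in (\ref{log}) is replaced by $-\cosh^2(w/2)$, and $c_n$ by $(-1)^nc_n$. We call the resulting function $A$ when $M=0$. From (\ref{log}), $F_z$ is decreasing and convex in its argument, and $A$ is increasing and convex. It is therefore convenient to use the variables
\begin{equation}
s=\sin^2(\theta/2),\qquad t=\sin^2(\sigma/2),\qquad 0\le s,t\le1 .
\end{equation}

The eigenvalues $k$ are symmetric under $k\to-k$. A periodic pair in a representation of dimension $d$ thus contributes exactly
\begin{align}
\bV_{pair}&=\sum_kF_z\Big(\sin^2\frac{k\theta}{2}\Big)+d\,F_z(t)+U(s,t),\\
U(s,t)&=\sum_{n=1}^\infty c_n\sum_k(1-\cos nk\theta)(1-\cos n\sigma)\ \ge\ 0 .
\label{U}
\end{align}
The mixing term vanishes on the two axes and is never negative. The two phases repel each other for any representation, bulk mass and temperature.

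Let us see whether the repulsion is large enough. For the quartic terms $\frac14(\lambda_h\phi^4+\lambda_m\phi^2S^2+\lambda_sS^4)$, degenerate minima on the two axes are separated by a barrier if \cite{EKR}
\begin{equation}
r\equiv\frac{\lambda_m}{2\sqrt{\lambda_h\lambda_s}}>1 .
\end{equation}
We define $b_j=\sum_nc_nn^j$ at $T=0$. The quartic part of $\bV_{pair}$ is
\begin{equation}
\frac{b_4}{24}\Big(\theta^4\sum_kk^4+6\theta^2\sigma^2\sum_kk^2+d\,\sigma^4\Big).
\end{equation}
For a nontrivial irreducible representation of $SU(3)$, the quartic trace identity \cite{Okubo} reads
\begin{equation}
d\sum_kk^4=\frac{12}{5}\Big(1-\frac1{2C_2}\Big)\Big(\sum_kk^2\Big)^2 ,
\end{equation}
where the quadratic Casimir $C_2$ is $4/3$ for the fundamental and $3$ for the adjoint representation. The pair alone therefore has $r^2=15C_2/(4C_2-2)$, which always exceeds $15/4$.

To keep the singlet light, we nearly cancel the term $-d\,b_2\sigma^2/2$ by a massless antiperiodic $SU(3)$ singlet pair. This pair adds a multiple of $A=\frac98\zeta(3)\sigma^2-\frac18(\ln2)\sigma^4+\cdots$. If the periodic pair supplies a fraction $f$ of the total $\lambda_h$, we obtain
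\begin{equation}
r^2=f\,\frac{15C_2}{4C_2-2}\left[1-\frac{4\ln2}{3\zeta(3)}\frac{b_2}{b_4}\right]^{-1}
>\frac{15}{4}f .
\label{r}
\end{equation}
The bracket lies between $0$ and $1$ because $0<b_2<b_4$. Thus $f\ge4/15$ is sufficient for a barrier, whatever the representation, the bulk mass and $g_S$. The periodic fermions which raise the Higgs mass also raise the barrier. In what follows we do not use the quartic approximation, which misses the top quark logarithm and the distant parts of the potential.

\subsection{Higgs mass and vacuum structure}

For the weak mixing angle and the top mass we use two devices of \cite{PSW}. First, an extra $U(1)'$ is added, and the combination orthogonal to the hypercharge is broken at $y=0$. The phase of the $Z$ tower then satisfies $\sin^2(\alpha_Z/2)=s(1-s)/c_W^2$, where $c_W=\cos\theta_W$ (Eqs.~(2.8) and (2.11) of \cite{PSW}). Second, the derivative $D_y$ of a fermion may carry a factor $\kappa$, which breaks five dimensional Lorentz invariance but preserves the four dimensional one and gauge invariance. For a massless field it multiplies the spectrum by $\kappa$ and the zero temperature potential by $\kappa^4$.

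The bulk fermions are listed in Table \ref{matter}. The zero modes of the first triplet are the third generation quark doublet and $t_R$, with $m_{top}=\kappa_t m_W$. The second triplet has the same gauge charges and the opposite parity at $y=\pi R$, so that their anomalies cancel at that point. The lighter quarks and leptons are placed at $y=0$, and their contribution to the potential is neglected. The adjoint pair, which generates $U$, is Lorentz invariant.

\begin{table}[t]
$$
\begin{array}{|l|ccccc|}\hline
 & (SU(3)_c,SU(3)) & U(1)_S & \delta & z & \kappa\\ \hline\hline
\mbox{top multiplet} & ({\bf 3},{\bf 3}) & 0 & 0 & 0 & \kappa_t=(64/3)^{1/4}\\
\mbox{its partner} & ({\bf 3},{\bf 3}) & 0 & 1 & 0 & (\nu/3)^{1/4}\\
\mbox{adjoint pair} & ({\bf 1},{\bf 8}) & \pm1 & 0 & 1 & 1\\
\mbox{singlet pair} & ({\bf 1},{\bf 1}) & \pm1 & 1 & 0 & \nu_S^{1/4}\\ \hline
\end{array}
$$
\caption{Bulk fermions. The parameters $\nu$ and $\nu_S$ are fixed below.}
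\label{matter}
\end{table}

The adjoint representation has $k=\pm2,\pm1,\pm1,0,0$. The potential at zero temperature is $\bV_h(s)+\bV_S(t)+U(s,t)$, where
\begin{align}
\bV_h(s)&=\Big(64-\frac32\Big)F_0(s)-\frac34F_0\Big(\frac{s(1-s)}{c_W^2}\Big)+\nu A(s)
\nonumber\\
&\quad+4F_1(s)+2F_1\big(4s(1-s)\big),\label{Vh}\\
\bV_S(t)&=8F_1(t)+\nu_SA(t).
\end{align}
The coefficients $-3/2$ and $-3/4$ come from the $W$ and $Z$ towers. From (\ref{fourier}) we find
\begin{align}
&F_0(s)=-6\zeta(3)s+s^2\Big(\frac{25}6-2\zeta(3)-\ln4s\Big)
+s^3\Big(1.18-\frac23\ln 4s\Big)+\cdots,\nonumber\\
&A'(0)=\tfrac92\zeta(3)=5.409,\qquad A''(0)=3\zeta(3)-4\ln2=0.8336,\nonumber\\
&F_1'(0)=-2b_2,\qquad F_1''(0)=\tfrac43(b_4-b_2),\qquad
F_1'''(0)=-\tfrac8{15}(b_6-5b_4+4b_2),
\end{align}
and for $z=1$
\begin{equation}
b_2=2.8459,\qquad b_4=4.0426,\qquad b_6=14.75 .
\end{equation}

We take $m_W=80.4$ GeV, $m_Z=91.2$ GeV, $v=246.2$ GeV and $m_H=125$ GeV. Then $g_4=0.653$, $c_W^2=0.777$ and $m_{top}=173$ GeV. We denote the vacuum values by $\theta_0$ and $s_0$. Since
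\begin{equation}
\frac{m_H^2}{m_W^2}=\frac{g_4^2}{16\pi^2}\frac{\sin^2\theta_0}{\theta_0^2}\,\bV_h''(s_0),
\end{equation}
the conditions to be imposed are $\bV_h'(s_0)=0$ and $\bV''_h(s_0)=896$. The expansions above give
\begin{align}
\bV_h'(0)&=-512.1+5.409\,\nu,\nonumber\\
\bV_h''(s)&=167.4+0.8336\,\nu-122.5\ln4s+O(s\ln s).
\end{align}
For $\nu\simeq94$ the remainder grows from $0$ to less than $3$ in $0<s\le0.004$, and it is $1.2$ at the solution
\begin{equation}
\nu=94.4,\qquad s_0=1.25\times10^{-3},\qquad 1/R=7.1~{\rm TeV},\qquad M=1.14~{\rm TeV}.
\end{equation}
This compactification scale is above the bound of about 5 TeV estimated in \cite{PSW}. The adjoint pair has $f=48b_4/896=0.22$, and (\ref{r}) gives $r^2\simeq2.1$.

In terms of $x=s/s_0\simeq\phi^2/v^2$, we have for $x\le3$
\begin{align}
\bV_h''&=896-122.5\ln x\pm2,\label{V2}\\
\bV_h'&=-s_0\,[\,1018.5(1-x)+122.5\,x\ln x\,],\label{V1}\\
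\bV_h&=s_0^2\,[\,-1018.5\,x+x^2(539.9-61.25\ln x)\,].\label{V0}
\end{align}
The errors of the last two lines follow by integrating that of the first. In particular, $1016\,s_0<-\bV_h'(0)<1021\,s_0$. The depth of the electroweak vacuum is $\Delta\simeq479\,s_0^2$.

Let us show that there is no competing minimum further out on this axis, namely
\begin{equation}
\bV_h(s)>0\qquad\mbox{for}\quad 2.1\,s_0\le s\le1 .
\label{posh}
\end{equation}
At $s=2.1\,s_0$ this follows from (\ref{V0}). Every term of (\ref{Vh}) is convex except the $Z$ term, which is nonnegative. For $s\le1/2$ the argument of the $Z$ term is at least $s/2$. From (\ref{log}) we have $F_0''(s/2)\le4F_0''(s)$ and $|F_0'|\le6\zeta(3)$, so that the second derivative of the $Z$ term exceeds $-5F_0''(s)-14$. Since $\nu A''>78$, we obtain $\bV_h''>64$. This proves (\ref{posh}) up to $s=1/2$ and gives $\bV_h(1/2)>7$. At $s=1/2$ the $Z$ term is less than $2$. The sum of the other terms is convex, vanishes at $s=0$ and exceeds $5$ at $s=1/2$. Hence $\bV_h>5$ for all $s\ge1/2$.

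On the singlet axis, $\bV_S$ is convex everywhere, with $\bV_S'(0)=-5.409\,(8.418-\nu_S)$. We take $8.38\le\nu_S\le8.418$. From (\ref{log}),
\[
F_1''(0)+tF_1'''(0)\le F_1''(t)\le F_1''(0),\qquad A''(0)\le A''(t)\le A''(0)/(1-t)^2 ,
\]
and therefore
\begin{equation}
19.2\le\bV_S''\le20.1\qquad\mbox{for}\quad t\le0.02 .
\label{S2}
\end{equation}
Let $t_1$ be the unique minimum and $E=-\bV_S(t_1)$ its depth. Then
\begin{equation}
9.6\,t_1^2\le E\le10.05\,t_1^2 .
\label{E}
\end{equation}
As $\nu_S$ is lowered through the above range, $E$ increases continuously from zero to a value larger than $\Delta$. We can thus use $E\in(0,\Delta)$ as the free parameter. It does not affect $R$ or the masses of $W$, $Z$, top and Higgs. In this range $t_1<0.009$, and (\ref{S2}) together with convexity gives
\begin{equation}
\bV_S(t)>0\qquad\mbox{for}\quad 0.02\le t\le1 .
\label{poss}
\end{equation}

\section{Phase transition at finite temperature}

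Thermal effects change the potential by at most $\pi^2T^4/90$ for each light degree of freedom, whereas the electroweak vacuum has a depth of order $m_H^2v^2/8\simeq10^8$ GeV$^4$. A critical temperature well below the weak scale therefore needs a competing vacuum of comparable depth at $T=0$. This connection between vacuum energy and the strength of the transition is familiar in four dimensions \cite{HH}. Here the competing vacuum is $(s,t)=(0,t_1)$.

We consider $T\le140$ GeV. The thermal potential $\bV_T(s)$ of the top, $W$ and $Z$ is given by the standard formula \cite{DJ}, which we use without the high temperature approximation. With $\bV_T(0)=0$ and $\mu=g_4\phi/2T$, it reads, up to a relative correction $O(s)$,
\begin{align}
\bV_T'(s)&=(LT)^2H(\mu),\nonumber\\
H(\mu)&=12\kappa_t^2I_F(\kappa_t\mu)+6I_B(\mu)+\frac3{c_W^2}I_B(\mu/c_W),\label{H}\\
I_{B,F}(m)&=\int_m^\infty d\omega\,\frac{\sqrt{\omega^2-m^2}}{e^\omega\mp1}
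=m\sum_{n=1}^\infty\frac{(\pm1)^{n+1}}{n}K_1(nm).\nonumber
\end{align}
The functions
\begin{equation}
J_{B,F}(m)\equiv-2\frac{dI_{B,F}}{dm^2}
=\int_0^\infty\frac{dp}{\omega\,(e^\omega\mp1)},\qquad\omega=\sqrt{p^2+m^2},
\end{equation}
are positive and decreasing. Hence $H$ is a positive, decreasing and convex function of $\mu^2$, with $H(0)=61.8$. In particular $\bV_T\ge0$, and both $\bV_T$ and $\bV_T'$ increase with $T$.

The thermal effects of the other modes are negligible. Near the origin the lightest of them are those of the adjoint pair, for which $M/T>8$. They change the slopes in $s$ and $t$ by at most $48(LT)^2I_F(M/T)<s_0$, while the zero temperature slopes at the origin are about $10^3s_0$ and, in the cases below, at least $70\,s_0$. An antiperiodic mode becomes lighter than $M$ only for $s>1/2$ or $t>1/2$. Such modes lower $\bV$ by less than $0.004$, while $\bV_h>5$ or $\bV_S>0.7$ there. The potential we study is thus
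\begin{equation}
\bV(s,t)=\bV_h(s)+\bV_T(s)+\bV_S(t)+U(s,t).
\label{total}
\end{equation}

Let us first minimize (\ref{total}) on the Higgs axis $t=0$. By (\ref{posh}) and (\ref{V1}), a nonzero minimum has $x\le1$ and satisfies
\begin{equation}
1018.5\,\frac{1-x}{x}+122.5\ln x=\frac{4H(\mu)}{\mu^2}.
\label{gap}
\end{equation}
The left hand side decreases with $x$. For a given $\phi/T=2\mu/g_4$, this equation therefore fixes $x$, and then $T=m_W\sqrt x/\mu$. The depth of the stationary point follows from (\ref{V0}) and (\ref{H}):
\begin{align}
-\bV&=s_0^2x^2\,[\,478.6-61.25\ln x-G(\mu)\,],\nonumber\\
G(\mu)&=\frac4{\mu^4}\int_0^{\mu^2}d\mu'^2\,[H(\mu')-H(\mu)]\ \ge\ 0 .
\label{depth}
\end{align}
Some values are given in Table \ref{result}.\footnote{For the cases (1), (2) and (3), the values of $(I_F(\kappa_t\mu),I_B(\mu),I_B(\mu/c_W))$ are $(0.525,1.066,1.007)$, $(0.416,0.926,0.860)$ and $(0.247,0.701,0.627)$.} At $\phi/T=1.5$ we have $H=39.4$, $T=126$ GeV and a depth of $128\,s_0^2$.

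We have to identify the lowest stationary point. If $\phi/T\le1$, then $\mu^2\le0.1067$ and $H>39.4$, so that (\ref{gap}) gives $x<0.4$. By (\ref{depth}) the depth is then less than $86\,s_0^2$. If $\phi/T\ge1$, the convexity of $H$ gives $|dH/d\mu^2|\le(61.8-39.4)/0.1066<211$, and for $x\le1$
\begin{equation}
\bV_h''+\bV_T''\simeq\bV_h''+4\frac{dH}{d\mu^2}>894-844>0 .
\end{equation}
There is thus at most one stationary point with $\phi/T\ge1$. Since $\bV_T'$ increases with $T$, this point moves continuously to larger $\phi$ on cooling, and it becomes deeper. Below 126 GeV it is the minimum on the axis, and we denote its position by $v(T)$. The ratio $v(T)/T$ increases from $1.5$ to infinity as $T\to0$. We write $D(T)$ for the depth of the minimum on the Higgs axis. It is continuous, it decreases strictly with $T$ as long as it is positive, and $D(0)=\Delta$.

Let us next exclude minima off the axes. Every point with $\bV\le-E$ lies in the rectangle
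\begin{equation}
s<2.1\,s_0,\qquad t<0.02 .
\label{box}
\end{equation}
Indeed, for $s\ge2.1\,s_0$, Eqs.~(\ref{U}) and (\ref{posh}) give $\bV>\bV_S\ge-E$. For $s<2.1\,s_0$ and $t\ge0.02$, the $n=1$ term of (\ref{U}) gives $U\ge120\,st\ge2.4\,s$. Since $\bV_h\ge-1.3\,s$, we have $\bV>0$ there by (\ref{poss}).

Inside the rectangle we need bounds on the derivatives of $U$. We have $1-\cos n\theta=1-T_n(1-2s)$, and the Chebyshev polynomials satisfy $|T_n'|\le n^2$ and $|T_n''|\le n^4/3$ on $[-1,1]$. With $\sum k^2=12$ and $\sum k^4=36$, we obtain
\begin{align}
&48b_4-b_6(96s+32t)\le\partial_s\partial_tU\le48b_4,\nonumber\\
&|\partial_s^2U|\le96\,b_6t,\qquad|\partial_t^2U|\le32\,b_6s .
\label{Ubound}
\end{align}
Here $48b_4=194.05$, so that $\partial_s\partial_tU>0$ in (\ref{box}). Since $U$ vanishes on the axes, it is nondecreasing in both variables there. A local minimum in the rectangle must therefore have $s\le s_0$ and $t\le t_1<0.009$. In this smaller region, (\ref{V2}), (\ref{S2}), (\ref{H}) and (\ref{Ubound}) give
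\begin{align}
&\partial_s\partial_t\bV\ge188,\qquad\partial_t^2\bV\le20.7,\nonumber\\
&\partial_s^2\bV\le912-122.5\ln x-512\,J_F(\kappa_t\mu).
\label{hess}
\end{align}
In the last line we have dropped the negative thermal terms of $W$ and $Z$. The constant $912$ consists of $898$ from (\ref{V2}), $13$ from $U$ and $1$ from the $O(s)$ correction to (\ref{H}).

The logarithm in (\ref{hess}) is cut off by the temperature. From $1/(e^\omega+1)\ge1/2-\omega/4$ we find, for $m<2$,
\begin{equation}
J_F(m)\ge\int_m^2\frac{d\omega}{\omega}\Big(\frac12-\frac\omega4\Big)\ge\frac12\ln\frac2{em},
\end{equation}
and the final bound is trivial for larger $m$. Since $\kappa_t\mu=m_{top}\sqrt x/T$, it follows that
\begin{equation}
\partial_s^2\bV\le912+\min\Big(122.5\ln\frac1x,\ 245\ln\frac{e\,m_{top}}{2T}\Big).
\end{equation}
This is less than $1690$ if $x\ge0.002$ or $T\ge10$ GeV. Because $1690\times20.7<188^2$, the Hessian then has a negative eigenvalue. In particular, for $T\ge10$ GeV the rectangle contains no local minimum with $s>0$ and $t>0$.

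There remains the possibility of such a minimum with $T<10$ GeV and $x<0.002$. The condition $\partial_s\bV=0$ requires $188\,t\le1021\,s_0$. The condition $\partial_t\bV=0$ then gives
\begin{equation}
\bV(s,t)=\bV(s,0)-\int_0^tdt'\,t'\,\partial_t^2\bV(s,t')
\ge-2.1\,s_0^2-10.35\,t^2>-310\,s_0^2 .
\end{equation}
This point is not the global minimum, since $D(T)>D(78~{\rm GeV})\simeq361\,s_0^2$.

The global minimum therefore always lies on one of the two axes. For $128\,s_0^2\le E<\Delta$, the critical temperature is the unique solution of
\begin{equation}
D(T_c)=E ,
\end{equation}
and the global minimum is
\begin{equation}
(\phi,\,t)=\left\{
\begin{array}{lll}
(0,\,t_1)&\mbox{for}&T_c<T\le140~{\rm GeV},\\[1mm]
(v(T),\,0)&\mbox{for}&0\le T<T_c .
\end{array}\right.
\end{equation}
Both phases jump at $T_c$, so that the transition is of first order. As $E$ runs over the above range, $v(T_c)/T_c$ takes every value in
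\begin{equation}
1.5\le\frac{v(T_c)}{T_c}<\infty ,
\end{equation}
with the $W$, $Z$, top and Higgs masses fixed at their observed values. This is our main result. It does not depend on $g_S$, which is absent from (\ref{total}).

\begin{table}[t]
$$
\begin{array}{|c|c|ccc|ccccc|}\hline
 & v(T_c)/T_c & H & G & x & T_c & v(T_c) & E/s_0^2 & \nu_S & m_S/g_S\\ \hline\hline
(1)&1.5&39.4&136&0.585&126&188&128&8.401&100\\ \hline
(2)&2&32.0&97&0.753&107&214&226&8.396&90\\ \hline
(3)&3&20.3&52&0.914&78&235&361&8.390&78\\ \hline
\mbox{limit}&\infty&0&0&1&0&246&479&8.386&68\\ \hline
\end{array}
$$
\caption{The transition for $m_H=125$ GeV, from (\ref{gap}) and (\ref{depth}). $T_c$, $v(T_c)$ and $m_S$ are measured in GeV. The entries reproduce the one-loop potential to about one percent.}
\label{result}
\end{table}

In Table \ref{result} we also list the singlet mass in the electroweak vacuum,
\begin{equation}
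m_S^2=\frac{g_S^2m_W^2}{8\pi^2s_0}\,\partial_t\bV(s_0,0)
\simeq\frac{g_S^2m_W^2}{8\pi^2}\Big(193-19.7\,\frac{t_1}{s_0}\Big).
\end{equation}
Between the cases (1) and (2), the decay of the Higgs boson into two singlets is closed for $g_S\ge0.75$, a value close to $g_4$.

A large $v(T_c)/T_c$ is of no use if the universe stays in the false vacuum, as often happens in singlet models \cite{KP}. In a part of our parameter range this can be excluded without calculating the tunneling rate. By (\ref{V1}), (\ref{H}) and (\ref{Ubound}), the slope in the Higgs direction at the singlet vacuum satisfies
\begin{equation}
\frac{\partial_s\bV(0,t_1)}{s_0}\le-1016+194.1\,\frac{t_1}{s_0}+248\,\frac{T^2}{m_W^2}.
\end{equation}
For $1.5\le v(T_c)/T_c\le2$ we have $E<230\,s_0^2$, and (\ref{E}) gives $t_1<4.9\,s_0$. The slope is then negative for $T\le40$ GeV, and in the case (1) already for $T\le88$ GeV. At these temperatures the singlet vacuum is no longer a local minimum. By the preceding analysis, the only local minimum with $\bV\le-E$ is then the electroweak one, as long as $T\ge10$ GeV. The transition is therefore completed by this stage at the latest. Since $v(T)/T$ increases on cooling, the condition for baryogenesis holds at whichever temperature it actually takes place.

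Finally, let us estimate the main corrections beyond one loop. These estimates are not part of the derivation above. The running of the top Yukawa coupling reduces the top contribution to the Higgs mass appreciably. The deficit can be supplied by adjoint pairs which are neutral under $U(1)_S$. They add convex terms to $\bV_h$ and leave $\bV_S$ and $U$ unchanged. The value of $r$ is then the same, because $\lambda_h$ is fixed by $m_H$.

The scalar couplings
\begin{equation}
\lambda_h=0.129,\qquad\lambda_m=0.52\,g_S^2,\qquad\lambda_s=0.25\,g_S^4
\end{equation}
also contribute to the thermal masses, formally at two loops. Let us keep only the leading thermal terms $\frac12T^2(c_h\phi^2+c_sS^2)$ as in \cite{EKR}, with $c_h=0.40+\lambda_m/24$ and $c_s=\lambda_m/6+\lambda_s/4$. Equating the depths of the two minima gives
\begin{equation}
\frac{v(T_c)^2}{T_c^2}=\frac{c_h}{\lambda_h}\,\frac{\rho-\gamma}{1-\rho},\qquad
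\rho=\sqrt{\frac E\Delta},\qquad\gamma=\frac{c_s}{c_h}\sqrt{\frac{\lambda_h}{\lambda_s}},
\end{equation}
and the singlet vacuum eventually becomes unstable if $\rho<1/r\simeq0.68$. For $g_S\le1$ we have $\gamma<0.26$, so that a strong and completed transition remains for $0.45<\rho<0.68$. This formula contains no cubic term. We therefore do not expect the screening of that term by ring diagrams to remove the barrier.

\section{Conclusion}

We have studied the electroweak phase transition in five dimensional $SU(3)$ gauge-Higgs unification with a second Wilson line phase, obtained by gauging the $U(1)$ symmetry of the bulk fermion pairs. A periodic pair makes the two phases repel at every temperature, and group theory fixes the ratio which controls the barrier. The strength of the transition is then no longer determined by the Higgs mass.

In the model of Table \ref{matter}, which has no elementary scalar, the one-loop potential gives the observed $W$, $Z$, top and Higgs masses together with any value $v(T_c)/T_c\ge1.5$. The transition is completed at least up to $v(T_c)/T_c=2$, where $T_c=107$ GeV. This answers, in an enlarged gauge theory, the question raised in \cite{MT} of whether the top mass is compatible with a viable Higgs mass and a strong transition.

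The model has two costs. It uses the breaking of five dimensional Lorentz invariance of \cite{PSW}. The singlet mass term must also cancel to a few parts in a thousand, which is a second tuning of the same size as that of the Higgs mass term. We have not calculated the nucleation rate, which decides whether still stronger transitions are completed, nor have we carried out a fit to flavor and collider data.

We have also not calculated the baryon asymmetry. The modes (\ref{spec}) of the adjoint pair have the complex masses $M+i(2\pi n+k\theta+\sigma)/L$, whose phases vary across the bubble wall, and Wilson line phases are known to be a possible origin of spontaneous CP violation \cite{GW}. It would be interesting to see whether the bulk mass can in this way also provide the CP violating source.

\end{document}
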